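# FKS subtraction for multiple quarkonium production at NLO, to all orders in the velocity expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate the subtraction method of Frixione, Kunszt and Signer (FKS) at next-to-leading order (NLO) for the inclusive production of any number of quarkonia in non-relativistic QCD (NRQCD). The heavy-quark pairs may have any orbital angular momentum and unequal constituent masses, and the counterterms hold to every order in the relative velocity $v$. We derive the sum of all infrared poles. It consists of a process-independent double commutator and a Coulomb phase, which drops out of unpolarised cross sections for QCD and QED Born amplitudes. The double commutator gives the one-loop mixing of the usual long-distance matrix elements to all orders in $v$. It also contains the known breakdown of factorisation for two P-waves, and fixes the order at which S-waves are affected. After the introduction of joint matrix elements, the short-distance cross sections are finite.

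**Keywords:** NLO computations, IR divergences, quarkonium, NRQCD

## 1 Introduction

NLO predictions for elementary particles can be automated because their infrared (IR) singularities are subtracted in a process-independent way, with the FKS method [1, 2] or the dipole method [3]. For quarkonium production in NRQCD factorisation [4], tree-level generators now accept any number of S- and P-wave states [5]. The available subtraction methods are more limited.

Butenschoen and Kniehl constructed dipole terms for one S- or P-wave quarkonium produced with massless partons [6]. A H, Shao and Simon extended the FKS method to one such quarkonium accompanied by arbitrary elementary particles [7]. To our knowledge, theirs is still the most general scheme. It is restricted to one bound state, to $L\le1$ and to the leading order in $v$, and it infers the one-loop poles from the Kinoshita–Lee–Nauenberg theorem. Other cases have been treated process by process, for example $J/\psi$ pairs [8] and relativistic corrections to gluon fragmentation [9, 10].

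With several quarkonia, the poles do not always cancel. Bodwin, Garcia i Tormo and Lee discussed a virtual soft divergence in the exclusive production of two P-waves [11]. He, Kniehl and Wang found a real-emission divergence in two inclusive processes with two P-waves [12]. They absorbed it into eight-quark operators and left the construction of a general formalism open.

In this paper we obtain the following results.

1. Local and integrated FKS counterterms for any number of quarkonia, any $L$ and any order in $v$: eqs. (3.5) and (4.4). The integrals of every rank reduce to the known scalar integrals and logarithms.
2. The sum of all IR poles, eq. (4.8), and a finite short-distance cross section, eq. (4.12).
3. The order in $v$ at which products of ordinary long-distance matrix elements (LDMEs) cease to suffice, for every pair of Fock states (sect. 4.5.2).
4. A correction to the P-wave LDME counterterms of ref. [7] for unequal masses, as in $B_c$ production: eq. (4.21).

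We rely on the known IR poles of one-loop amplitudes with massive partons [13, 14] and on the threshold expansion [15]. The idea of generating tensor integrals by differentiation is taken from ref. [7]. IR poles of a single pair at finite $v$ were studied in refs. [16, 17], and the Coulomb phase between a pair and a heavy spectator in ref. [18]. Double commutators are familiar from the description of soft radiation by Lindblad equations [19]. That the reality of tree amplitudes removes Coulomb phases is known from massless QCD [20].

Section 2 fixes the notation and section 3 derives the soft limit. Section 4 contains the subtraction and the analysis of the poles. We compare with published calculations in section 5 and conclude in section 6. The eikonal integrals and the one-loop poles are given in appendices A and B.

## 2 Quarkonium production in NRQCD factorisation

Consider a Born process with two massless incoming particles and $N$ outgoing heavy-quark pairs, together with any elementary particles. The letters $a,b$ label pairs. The letters $k,l$ label coloured partons, including the constituents of the pairs. For a constituent $k$ of pair $a$ we write

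$$p_k=E_ku_a+\sigma_kq_a,\qquad E_k=\sqrt{m_k^2+\mathbf q_a^2},\qquad u_a^2=1,\qquad u_a\cdot q_a=0. \tag{2.1}$$

Here $\sigma_k=+1$ for the quark and $-1$ for the antiquark, and $\mathbf q_a$ is the relative momentum in the pair rest frame. The pair has mass $M_a=\sum_{k\in a}E_k$ and momentum $K_a=M_au_a$. For any massive parton, $u_k=p_k/m_k$. The colour generators are $T_k^c$, and $T_a^c=\sum_{k\in a}T_k^c$.

We keep each $|\mathbf q_a|$ fixed and expand in it only at the end. The Born amplitude for open heavy quarks is then a function of the directions of the $\mathbf q_a$. We regard it as a vector $|A\rangle$ in the tensor product of the spin and colour spaces of the elementary particles with

$$\mathcal H=\bigotimes_a\mathcal H_a,\qquad \mathcal H_a=L^2(S^2)\otimes(\text{spins})\otimes(\mathbf 3\otimes\bar{\mathbf 3}).$$

Functions of the $q_a$ act on $\mathcal H$ by multiplication.

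A Fock state ${}^{2S+1}L_J^{[C]}$ is selected by an orthogonal projector $\Pi_a$ on $\mathcal H_a$. More generally, let $\Pi$ be a Hermitian operator on $\mathcal H$ that involves finitely many partial waves and commutes with $\sum_aT_a^c$. Its Born cross section is

$$d\hat\sigma^{B}[\Pi]=d\phi_B\,\langle\Pi\rangle,\qquad \langle O\rangle\equiv\langle A|O|A\rangle . \tag{2.2}$$

The measure $d\phi_B$ contains the phase space for the masses $M_a$, the flux, averaging and symmetry factors, and the measurement function.

We call $\Pi$ *ordinary* if it is a sum of products $\bigotimes_a\Pi_a$ with $[T_a^c,\Pi_a]=0$. This covers polarised states and interference terms such as ${}^3S_1$–${}^3D_1$. We call the other operators *joint*.

Let $d\hat\sigma_{\mathbf j}$ be the coefficient of $\prod_a|\mathbf q_a|^{j_a}$ in $d\hat\sigma$. The factorisation formula is

$$d\sigma(H_1\cdots H_N+X)=\sum_{\alpha,\mathbf j}\ \text{PDFs}\otimes d\hat\sigma_{\mathbf j}[\Pi_\alpha]\;\mathcal O_{\alpha,\mathbf j}, \tag{2.3}$$

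where process-independent normalisations are included in the LDMEs $\mathcal O_{\alpha,\mathbf j}$. In standard NRQCD the sum contains only ordinary operators, and each LDME is a product of single-quarkonium LDMEs. We shall also need joint LDMEs. These depend on the velocities $u_a$, and this dependence is treated as part of the measurement function.

Our assumptions are as follows.

- The measurement function is smooth and IR safe, and depends on a pair only through $K_a$. Smoothness is needed because relativistic corrections differentiate the phase space.
- It vanishes near configurations in which a pair is at rest relative to another pair or to a massive coloured particle. This is the colour-transfer region [18], also excluded in ref. [7]. Resonances of unstable particles are excluded as well.
- The velocity expansion refers to heavy-quark Fock states. Operators with explicit soft gluon fields are not matched.

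We work in $4-2\epsilon$ dimensions, with the $q_a$ and the spins of resolved particles kept four-dimensional.

## 3 Soft limit

### 3.1 Soft limit at the amplitude level

We first check that setting $q_a=0$ creates no new tree-level singularity. The points $q_a=0$ belong to the physical phase space of the open process, where there are two kinds of QCD propagator.

- A propagator may carry a sum of outgoing momenta. If it is massless, it is on shell only when these momenta are soft, or massless and collinear. If it is massive, flavour conservation puts a quark of the same mass among the outgoing particles. It is then on shell only when all the others are soft.
- A propagator may separate the two incoming particles. If it is on shell, one incoming null momentum is a sum of future-directed causal vectors. All of these must be null and parallel.

Thus only the usual soft and collinear denominators can vanish, and $|A\rangle$ is analytic at $q_a=0$.

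For a soft gluon of momentum $\ell$ and colour $c$, the real amplitude tends to $g_s\varepsilon^*_\mu J^{\mu,c}|A\rangle$, where

$$J^{\mu,c}=\sum_kT_k^c\frac{p_k^\mu}{p_k\cdot\ell}. \tag{3.1}$$

Insert eq. (2.1) and expand each denominator as a geometric series. With $x$ running over the pairs and the elementary coloured particles,

$$J^{\mu,c}=\sum_x\sum_{r\ge0}d_x^{(r),c}\,j_r^\mu(x). \tag{3.2}$$

An elementary particle contributes only its eikonal term, with $r=0$. For a pair,

$$d_a^{(r),c}=\sum_{k\in a}\Big(\frac{\sigma_k}{E_k}\Big)^rT_k^c,\qquad j_r^\mu(a)=\frac{(q_a\cdot\partial_u)^r}{r!}\frac{u^\mu}{u\cdot\ell}\bigg|_{u=u_a}. \tag{3.3}$$

Explicitly, for $r\ge1$,

$$j_r^\mu(a)=\Big(-\frac{q_a\cdot\ell}{u_a\cdot\ell}\Big)^{r-1}\Big[\frac{q_a^\mu}{u_a\cdot\ell}-\frac{u_a^\mu\;q_a\cdot\ell}{(u_a\cdot\ell)^2}\Big].$$

Each multipole has degree $-1$ in $\ell$, so the expansion does not strengthen the soft singularity.

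The series terminates at the leading order in $v$ of each partial wave. The leading $L$-wave is the harmonic part of the Taylor term of degree $L$. It is determined by the values of that term on complex vectors with $\mathbf q^2=0$, where $E_k=m_k$. Let $\mathbb A_{L_1\dots L_N}$ be the Taylor term of degree $L_a$ in each $q_a$, restricted to such vectors. The corresponding real amplitude tends to

$$g_s\varepsilon_\mu^*\Big[\sum_xT_x^c\,j_0^\mu(x)\,\mathbb A_{L_1\dots L_N}+\sum_a\sum_{r=1}^{L_a}d_a^{(r),c}j_r^\mu(a)\,\mathbb A_{L_1\dots L_a-r\dots L_N}\Big]. \tag{3.4}$$

### 3.2 Soft limit of real matrix elements

Colour conservation gives $\ell_\mu J^{\mu,c}|A\rangle=0$ for all $q_a$. The gluon polarisation sum can therefore be replaced by $-g_{\mu\nu}$, even with $\Pi$ inserted between the currents. The projected real matrix element behaves as

$$\langle\Pi\rangle_R\ \to\ -g_s^2\big\langle J^{\mu,c}\,\Pi\,J_\mu^c\big\rangle=-g_s^2\sum_{x,y}\sum_{r,r'}\big\langle d_x^{(r),c}j_r^\mu(x)\,\Pi\,d_y^{(r'),c}j_{r'\mu}(y)\big\rangle . \tag{3.5}$$

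Only finitely many terms contribute at each order in $v$.

## 4 FKS subtraction for multiple quarkonium production

### 4.1 FKS pairs and partition functions

An FKS pair $(i,j)$ consists of an outgoing massless parton $i$ and a sister $j$. The sister is another elementary coloured particle or a heavy-quark pair, in which case $p_j=K_a$.

We take smooth partition functions that vanish in a neighbourhood of each limit they must damp. One choice is

$$\mathcal S_{ij}\propto h_{ij}\prod_{(i',j')}\psi\Big(\frac{p_i\cdot p_j}{p_{i'}\cdot p_{j'}}\Big),\qquad\sum_{(i,j)}\mathcal S_{ij}=1 . \tag{4.1}$$

The smooth function $\psi\ge0$ equals $1$ on $[0,1]$ and vanishes beyond $2$. For an outgoing massless sister, $h_{ij}=h(z)$ with $z=p_i^0/(p_i^0+p_j^0)$, where $h(z)+h(1-z)=1$ and $h$ vanishes near $z=1$. Otherwise $h_{ij}=1$.

### 4.2 Local subtraction counterterms

In the partonic centre-of-mass frame, let $\xi=2p_i^0/\sqrt s$ and $y=\cos\theta$, where $\theta$ is the angle between $i$ and $j$. The subtracted real cross section is

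$$\begin{aligned}d\hat\sigma_{ij}=\frac{d\xi\,dy}{\xi(1-y)}\Big[&\Sigma(\xi,y)-\Sigma(\xi,1)\,\vartheta(y-1+\delta)-\Sigma(0,y)\,\vartheta(\xi_{\rm cut}-\xi)\\&+\Sigma(0,1)\,\vartheta(\xi_{\rm cut}-\xi)\,\vartheta(y-1+\delta)\Big].\end{aligned} \tag{4.2}$$

Here $\vartheta$ is the step function. The quantity $\Sigma$ is $\xi^2(1-y)\langle\Pi\rangle_R\,\mathcal S_{ij}$ times the reduced phase-space measure of ref. [2] and the measurement function.

The soft counterevent is given by eq. (3.5). A collinear splitting amplitude acts only on massless partons and is independent of the $q_a$, so it commutes with $\Pi$. The collinear and soft-collinear counterevents are therefore those of refs. [1, 2], with $\Pi$ inserted in the Born matrix elements. They are absent for a massive sister.

We must show that eq. (4.2) remains integrable after expansion in the $|\mathbf q_a|$. Near a singular point, use $\xi$, $\theta$, the azimuth and the Born variables as coordinates. The momenta are analytic in these and in the $M_a$.

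By sect. 3.1, the only propagator denominators that vanish on the support of $\mathcal S_{ij}$ are the $2p_k\cdot p_i$. Each is $\xi$ or $\xi\theta^2$ times a non-vanishing analytic function. Fix the directions of the relative momenta in the amplitude and in its conjugate. The integrand of $\xi^2(1-y)\langle\Pi\rangle_R$ is then an analytic function of $\xi$, $\theta$ and the $|\mathbf q_a|$, divided by a monomial in $\xi$ and $\theta$.

Soft and collinear factorisation of the open amplitude shows that this ratio is bounded. The monomial therefore divides the numerator, and $\Sigma$ is smooth in all these variables jointly. The bracket in eq. (4.2) vanishes at $\xi=0$ and at $\theta=0$, so it is $O(\xi\theta)$. The same holds for all its derivatives in the $|\mathbf q_a|$. Since $|dy|/(1-y)\simeq2\,d\theta/\theta$, every Taylor coefficient is integrable.

### 4.3 Integrated counterterms

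Let $Q$ be the Ellis–Sexton scale and $c_\epsilon=(4\pi\mu^2/Q^2)^\epsilon/\Gamma(1-\epsilon)$. We split the scalar eikonal integral into its poles and its finite part:

$$\bar{\mathcal E}(p,p')=8\pi^2\mu^{2\epsilon}\int\frac{d^{3-2\epsilon}\ell}{(2\pi)^{3-2\epsilon}2\ell^0}\frac{p\cdot p'\;\vartheta(\xi_{\rm cut}-\xi)}{(p\cdot\ell)(p'\cdot\ell)}=c_\epsilon\hat{\mathcal E}+\mathcal E+O(\epsilon). \tag{4.3}$$

In what follows, a prime on a momentum refers to the conjugate amplitude. For a function $F(q',q)$, the operator $F\circ\Pi$ has the integral kernel $F(q',q)\Pi(q',q)$. Integrating eq. (3.5) and summing over the sectors gives

$$\begin{aligned}d\hat\sigma^{S}&=-\frac{\alpha_s}{2\pi}d\phi_B\sum_{k,l}\big\langle T_k^c\,\big(\bar{\mathcal E}(p_k',p_l)\circ\Pi\big)\,T_l^c\big\rangle\\&=-\frac{\alpha_s}{2\pi}d\phi_B\sum_{x,y}\sum_{r,r'}\big\langle d_x^{(r),c}\,\big(\mathcal I_{rr'}(x,y)\circ\Pi\big)\,d_y^{(r'),c}\big\rangle ,\end{aligned} \tag{4.4}$$

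where

$$\mathcal I_{rr'}(x,y)=\frac{(q_x'\cdot\partial_u)^r(q_y\cdot\partial_w)^{r'}}{r!\,r'!}\,\bar{\mathcal E}(u,w)\Big|_{u=u_x,\,w=u_y}. \tag{4.5}$$

For a massless particle, its momentum replaces the velocity. These integrals are evaluated in appendix A.

The integrated collinear terms, including the PDF counterterms, keep their standard form:

$$d\hat\sigma^{C}=\frac{\alpha_s}{2\pi}d\phi_B\,c_\epsilon\,\mathcal C\,\langle\Pi\rangle+d\hat\sigma^C_{\rm FIN},\qquad\mathcal C=\frac1\epsilon\sum_{m_k=0}\Big[\gamma_k+C_k\log\frac{\xi_{\rm cut}^2s}{4(p_k^0)^2}\Big]. \tag{4.6}$$

Here $C_k=T_k\cdot T_k$, $\gamma_q=\frac32C_F$ and $\gamma_g=\frac{11}6C_A-\frac23T_Fn_f$. The finite term is that of sect. 4.4 of ref. [7], with $\langle\Pi\rangle$ as the Born matrix element.

### 4.4 Sum of the infrared poles

Define $f(\cosh\chi)=\chi\coth\chi$, which is analytic for arguments greater than $-1$. For unit timelike vectors $u,w$ and $\ell=(1,\hat{\boldsymbol\ell})$,

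$$\int\frac{d\Omega_\ell}{4\pi}\frac{u\cdot w}{(u\cdot\ell)(w\cdot\ell)}=f(u\cdot w),\qquad\hat{\mathcal E}(u,w)=-\frac{f(u\cdot w)}\epsilon . \tag{4.7}$$

The poles of the soft, collinear and virtual contributions add up to

$$\boxed{\;d\hat\sigma_{\rm poles}[\Pi]=\frac{\alpha_s}{2\pi}\frac{c_\epsilon}{\epsilon}\,d\phi_B\,\big\langle\mathcal L(\Pi)+i\pi[\Pi,\Phi]\big\rangle\;} \tag{4.8}$$

with

$$\begin{aligned}\mathcal L(\Pi)&=\sum_{k,l\ {\rm constituents}}\Big[T_k^c\big(f(u_k'\cdot u_l)\circ\Pi\big)T_l^c-\tfrac12\big\{f(u_k\cdot u_l)\,T_k\cdot T_l,\Pi\big\}\Big]\\&=-\frac12\int\frac{d\Omega_\ell}{4\pi}\big[J_H^{\mu,c},[J^c_{H\mu},\Pi]\big],\end{aligned} \tag{4.9}$$

$$\Phi=\sum_{k<l}{}'\coth\chi_{kl}\;T_k\cdot T_l,\qquad\cosh\chi_{kl}=u_k\cdot u_l . \tag{4.10}$$

The current $J_H$ is the part of eq. (3.1) emitted by the constituents. The primed sum runs over massive partons $k,l$ that do not belong to the same pair.

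To prove this, we use the result of appendix B. In units of $\frac{\alpha_s}{2\pi}c_\epsilon d\phi_B$, the virtual and collinear poles sum to the expectation value of

$$\tfrac12\sum_{k,l}\big\{\hat{\mathcal E}(p_k,p_l)\,T_k\cdot T_l,\Pi\big\}+\frac{i\pi}\epsilon[\Pi,\Phi].$$

Suppose that $k$ is elementary. Then $p_k'=p_k$, and $T_k$ commutes with $\Pi$. The poles of the terms $(k,l)$ and $(l,k)$ in eq. (4.4) are

$$-\Pi\,\hat{\mathcal E}(p_k,p_l)\,T_k\cdot T_l\qquad\text{and}\qquad-\hat{\mathcal E}(p_k,p_l)\,T_k\cdot T_l\,\Pi .$$

They cancel the corresponding anticommutators exactly. Only the terms with two constituents remain, and eq. (4.7) turns them into the two forms of eq. (4.9). This proves eq. (4.8).

The operator $\mathcal L(\Pi)$ involves only the pairs. The phase term can also involve heavy spectators, but it vanishes under the following condition.

Let $\Theta$ be the antiunitary PT transformation. It leaves momenta unchanged, reverses spins, and maps $T_k^c$ to $\pm T_k^c$ with a sign that depends only on $c$. Hence it commutes with $\Phi$. A tree amplitude with no on-shell propagator has no absorptive part. PT invariance of QCD and QED then gives $\Theta|A\rangle=|A\rangle$, up to a constant phase.

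If $\Pi$ commutes with $\Theta$, it follows that $\langle\Pi\Phi\rangle$ is real. Its complex conjugate is $\langle\Phi\Pi\rangle$, so $\langle[\Pi,\Phi]\rangle=0$. This applies to all unpolarised Fock projectors, and to helicity projectors summed over $\pm\lambda$.

From now on we take QCD or QED Born amplitudes and $\Theta$-even $\Pi$. The restriction can be lifted if there is no massive coloured spectator, because the phase term is then process independent and can be added to $\mathcal L$. In the remaining cases eq. (4.8) still holds, but we make no claim of factorisation.

### 4.5 Soft counterterms of LDMEs

The map $\mathcal L$ preserves Hermiticity, invariance under the total colour and $\Theta$-evenness. At each order in the $q_a$ it generates finitely many partial waves. On a basis of operators with these properties, we can therefore write

$$\mathcal L(\Pi_\alpha)=\sum_{\beta,\mathbf j}\Gamma_{\alpha\beta,\mathbf j}\;\Pi_\beta\prod_a|\mathbf q_a|^{j_a}.$$

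The coefficients depend only on the constituent masses and the $u_a$. Every pole in eq. (2.3) is thus a process-independent multiple of a Born coefficient. It is absorbed by the $\overline{\rm MS}$ redefinition

$$\mathcal O_{\beta,\mathbf j}(\mu_N)=\mathcal O^{\rm bare}_{\beta,\mathbf j}+\frac{\alpha_s}{2\pi}\Big(\frac1{\bar\epsilon}+\log\frac{\mu^2}{\mu_N^2}\Big)\sum_{\alpha,\mathbf j'}\Gamma_{\alpha\beta,\mathbf j'}\,\mathcal O_{\alpha,\mathbf j+\mathbf j'} . \tag{4.11}$$

Here $1/\bar\epsilon=1/\epsilon+\log4\pi-\gamma_E$, and $\mu_N$ is the NRQCD factorisation scale. The NLO correction to the short-distance cross section becomes

$$\boxed{\begin{aligned}d\hat\sigma^{(1)}[\Pi]={}&\sum_{(i,j)}d\hat\sigma_{ij}+d\hat\sigma^C_{\rm FIN}+2\,d\phi_B\,{\rm Re}\langle A|\Pi|A_{\rm FIN}\rangle\\&+\frac{\alpha_s}{2\pi}d\phi_B\Big\langle\log\frac{\mu_N^2}{Q^2}\,\mathcal L(\Pi)-\sum_{k,l}T_k^c\big(\mathcal E(p_k',p_l)\circ\Pi\big)T_l^c\Big\rangle\end{aligned}} \tag{4.12}$$

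where $|A_{\rm FIN}\rangle$ is the finite part of the hard one-loop amplitude. Each term is IR finite in four dimensions, to every order in $v$.

It remains to decide when joint LDMEs are needed. Take a product $\Pi=\bigotimes_a\Pi_a$ of Fock projectors. Currents of different pairs commute, so eq. (4.9) splits as

$$\mathcal L(\Pi)=\sum_a\mathcal L_a\prod_{a'\ne a}\Pi_{a'}+\sum_{a<b}\mathcal X_{ab}\prod_{a'\ne a,b}\Pi_{a'} . \tag{4.13}$$

#### 4.5.1 One-quarkonium terms

Since $[T_a^c,\Pi_a]=0$, we may subtract $1$ from $f$. This gives

$$\mathcal L_a=\sum_{k,l\in a}T_k^c\big([f(u_k'\cdot u_l)-1]\circ\Pi_a\big)T_l^c-2\big[f(u_Q\cdot u_{\bar Q})-1\big]\,T_Q\cdot T_{\bar Q}\,\Pi_a , \tag{4.14}$$

where $u_k'\cdot u_l=(E_kE_l-\sigma_k\sigma_l\,\mathbf q'\cdot\mathbf q)/(m_km_l)$.

This operator is ordinary and independent of $u_a$. It gives the one-loop mixing of the single-quarkonium LDMEs for any $L$ and to all orders in $v$. For $N=1$ it is the only term, so ordinary LDMEs absorb all NLO poles.

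#### 4.5.2 Two-quarkonium terms

The $r=0$ current of a pair commutes with $\Pi_a$. With $D_a^{\mu,c}=\sum_{r\ge1}d_a^{(r),c}j_r^\mu(a)$, we obtain

$$\mathcal X_{ab}=-\int\frac{d\Omega_\ell}{4\pi}\,[D_a^{\mu,c},\Pi_a]\,[D^c_{b\mu},\Pi_b]. \tag{4.15}$$

Ordinary operators are invariant under a colour rotation of any one pair. The operator $\mathcal X_{ab}$ transforms as an octet under a rotation of $a$ alone or of $b$ alone. It is therefore a joint operator, and the terms with different $(a,b)$ cannot cancel each other.

Its lowest term has $r=r'=1$. Put $\omega=u_a\cdot u_b=\cosh\chi$, identify the two rest frames by a pure boost along $\hat z$, and abbreviate $d_a=d_a^{(1)}$. Then

$$\mathcal X_{ab}=\kappa_{ab}^{ij}\,[d_a^cq_a^i,\Pi_a]\,[d_b^cq_b^j,\Pi_b]+\dots,\qquad\kappa_{ab}^{ij}=\kappa_T\,\delta_T^{ij}+\kappa_L\,\hat z^i\hat z^j . \tag{4.16}$$

By eq. (4.7), $\kappa_{ab}^{ij}q_a^iq_b^j$ is minus the mixed second variation of $f(u_a\cdot u_b)$. Transverse variations give $f'(\omega)$, and longitudinal ones give $d^2(\chi\coth\chi)/d\chi^2$:

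$$\kappa_T=\frac{\sinh\chi\cosh\chi-\chi}{\sinh^3\chi},\qquad\kappa_L=\frac{2(\chi\coth\chi-1)}{\sinh^2\chi}. \tag{4.17}$$

Both are positive and tend to $2/3$ as $\chi\to0$. This is the kernel found for two P-waves in eq. (8) of ref. [12].

We can now count powers of $v$. A projected amplitude is $O(|\mathbf q_a|^{L_a})$. The vector $\Pi_aD_a|A\rangle$ has the same order if $L_a\ge1$. If $L_a=0$, it is $O(\mathbf q_a^2)$, because $D_a$ vanishes at $q_a=0$ and odd powers have no S-wave. Hence $\mathcal X_{ab}$ first enters as follows.

| Fock states | Order relative to the leading term of the channel |
|---|---|
| $L_a\ge1$, $L_b\ge1$ | $\alpha_s$ |
| $L_a=0$, $L_b\ge1$ | $\alpha_sv_a^2$ |
| $L_a=L_b=0$ | $\alpha_sv_a^2v_b^2$ |

These orders are attained at the operator level. For an unpolarised projector, $[d_a^cq_a^i,\Pi_a]$ has a non-zero component between $L_a$ and $|L_a-1|$. Its components in $(c,i)$ form an irreducible multiplet of colour and rotations, so they are linearly independent. Since $\kappa_{ab}$ is invertible, eq. (4.16) does not vanish at the stated order. Its expectation value may still vanish for a particular Born process.

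Thus products of ordinary LDMEs suffice at the leading order in $v$ when at most one state has $L\ge1$. They also suffice for the $\alpha_sv^2$ corrections to channels that contain only S-waves. In the colour-singlet channels, joint operators appear at relative order $\alpha_sv^2$ for $J/\psi+\chi_c$, and at $\alpha_sv^4$ for $J/\psi+J/\psi$.

All multipoles in $\mathcal X_{ab}$ decouple at large relative rapidity. The angular integral in eq. (4.15) produces only the double differences

$$f(u_k\cdot u_l)-f(u_k\cdot u_b)-f(u_a\cdot u_l)+f(u_a\cdot u_b),\qquad k\in a,\quad l\in b .$$

At large $\omega$, we have $f(\omega)=\log2\omega+O(\omega^{-2}\log\omega)$. Also $u_k\cdot u_l=\omega\,u_k^-u_l^++O(1)$, with $u^\pm=u^0\pm u^z$ evaluated in the respective rest frames. The leading logarithms are additive and cancel in the double difference. The coefficients in $\mathcal X_{ab}$ are therefore $O(M_aM_b/K_a\cdot K_b)$ at every order in $v$. This extends the suppression known for exclusive production [11].

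### 4.6 Any number of S- and P-wave states

We now write out the leading order in $v$ for $L_a\le1$. Let $|\mathbb A\rangle$ be the Born amplitude differentiated once in $\mathbf q_a$ for each P-wave pair, at $q=0$. It has one Cartesian orbital index for each such pair. Let $P$ project on the required spins, values of $J$ and colours.

Write $\mathbb A_{[a]}$ or $\mathbb A_{[ab]}$ when the indicated derivatives are omitted, and let $\mathbf e_a^i$ be the orbital basis vectors of pair $a$. Define

$$|a;i,c\rangle=\mathbf e_a^i\otimes d_a^c|\mathbb A_{[a]}\rangle,\qquad|ab;ij\rangle=\mathbf e_a^i\otimes\mathbf e_b^j\otimes d_a\cdot d_b|\mathbb A_{[ab]}\rangle .$$

We drop a common factor $\mathbf q_a^2/3$ for each P-wave pair, and let $a,b$ run over these pairs. With $\mathcal I_{10}=\mathcal I_{10}^iq'^i$ and $\mathcal I_{11}=\mathcal I_{11}^{ij}q'^iq^j$, eq. (4.4) becomes

$$\begin{aligned}d\hat\sigma^S=-\frac{\alpha_s}{2\pi}d\phi_B\Big[&\sum_{x,y}\mathcal I_{00}(x,y)\langle\mathbb A|P\,T_x\cdot T_y|\mathbb A\rangle+2\,{\rm Re}\sum_{a,x}\mathcal I_{10}^i(a,x)\langle\mathbb A|T_x^cP|a;i,c\rangle\\&+\sum_{a,b}\mathcal I_{11}^{ij}(a,b)\langle a;i,c|P|b;j,c\rangle\Big].\end{aligned} \tag{4.18}$$

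The pole absorbed by the LDMEs is given by

$$\begin{aligned}\langle\mathcal L(\Pi)\rangle={}&-\frac23\sum_a\langle a;i,c|P|a;i,c\rangle\\&+2\,{\rm Re}\sum_{a<b}\kappa_{ab}^{ij}\Big[\langle\mathbb A|P|ab;ij\rangle-\langle a;i,c|P|b;j,c\rangle\Big].\end{aligned} \tag{4.19}$$

The last term is the real-emission interference between SP and PS amplitudes found in ref. [12]. The term before it is a virtual interference between PP and SS amplitudes, of the kind discussed in ref. [11]. It is absent from the examples of ref. [12], where $P|\mathbb A\rangle=0$. A general process needs joint LDMEs of both kinds.

To evaluate the first term, let $m$ and $\bar m$ be the constituent masses, $m_r$ the reduced mass, and $P_{[C]}$ the colour projectors. On a singlet, $d^c=T_Q^c/m-T_{\bar Q}^c/\bar m$ acts as $T_Q^c/m_r$. This gives the first relation below, and the second follows by subtracting it from $d\cdot d$:

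$$\begin{aligned}d^cP_{[1]}d^c&=\frac{P_{[8]}}{2N_cm_r^2},\\d^cP_{[8]}d^c&=\frac{C_F}{m_r^2}P_{[1]}+\Big[\frac{B_F}{m_r^2}+\frac{C_A}4\Big(\frac1m-\frac1{\bar m}\Big)^2\Big]P_{[8]},\end{aligned} \tag{4.20}$$

where $B_F=(N_c^2-4)/(4N_c)$.

For $m=\bar m$ this reproduces the LDME counterterms of refs. [7, 21]. For $m\ne\bar m$, the coefficients in sect. 4.3.1 of ref. [7] must be replaced as follows:

$$\frac{8}{m\bar m}\Big\{\frac1{2N_c},\ C_F,\ B_F\Big\}\ \longrightarrow\ \frac{2}{m_r^2}\Big\{\frac1{2N_c},\ C_F,\ B_F+\frac{C_A}4\Big(\frac{m-\bar m}{m+\bar m}\Big)^2\Big\}. \tag{4.21}$$

In appendix B of ref. [7], the difference appears as virtual poles proportional to squared S-wave amplitudes. Such poles cannot occur, since the virtual correction always contains the P-wave Born amplitude as a factor.

## 5 Validations

All the checks below are analytic.

### 5.1 A single S- or P-wave state

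For $N=1$ and $L\le1$, the colour matrix elements of $M_ad_a^c$ are the effective generators $\vec Q_{\rm eff}$ of ref. [7]. Equation (3.4) then gives the soft currents of that paper.

The pole of $\mathcal I_{10}$ is $-f'(u\cdot w)\,q'\cdot w/\epsilon$ for a massive spectator, and $-q'\cdot p/(\epsilon\,u\cdot p)$ for a massless one. These agree with the S–P interference poles of ref. [7].

### 5.2 Relativistic corrections, including finite terms

He, Kniehl and Zhang computed gluon fragmentation into ${}^3P_J^{[1]}$ through relative order $v^2=\mathbf q^2/m^2$ [10]. The terms singular at momentum fraction $z=1$ must follow from eq. (4.4).

For small $\delta$, the region $1-z<\delta$ is $\ell^+<\delta K^+$. This cut is the limit of eq. (A.1) in which $n$ becomes lightlike:

$$\bar{\mathcal E}(P,P)=\Lambda_0-2\log\frac{P^+}{u^+}+\log P^2,\qquad\Lambda_0=-\frac1{\bar\epsilon}+\log\frac{4E^2\delta^2}{\mu^2}.$$

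Insert this in eq. (A.2) with arguments $u+a$ and $u+b$, where $a=q'/E$ and $b=q/E$. The transition from octet to singlet selects the part odd in both $a$ and $b$.

We expand to fourth order. The cubic factors multiply the leading S-wave Born amplitude, so only their P-wave part contributes: $a^ia^ja^k\to\beta^2(a^i\delta^{jk}+a^j\delta^{ik}+a^k\delta^{ij})/5$, with $\beta^2=\mathbf q^2/E^2$. The result is

$$-\tfrac32\bar{\mathcal E}\to\Lambda_0\big(1+\tfrac25\beta^2\big)\,\mathbf a\cdot\mathbf b+\tfrac12\,\mathbf a_T\cdot\mathbf b_T+\beta^2\big(\tfrac1{25}\,\mathbf a\cdot\mathbf b-\tfrac15a_zb_z\big). \tag{5.1}$$

In the normalisation of ref. [10], the spin-triplet Born amplitude is proportional to

$$E^{-3/2}\Big[\boldsymbol\varepsilon-\frac{\mathbf q\,(\mathbf q\cdot\boldsymbol\varepsilon)}{E(E+m)}\Big],$$

with $\boldsymbol\varepsilon$ transverse. Multiply it by $q^i$ and project on ${}^3P_J$. The bracket then changes the rate by a factor $1-c_Jv^2$, and transverse values of $i$ carry a fraction $t_J$ of it. For $J=0,1,2$,

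$$c_J=1,\ 0,\ \tfrac25,\qquad t_J=1,\ \tfrac12,\ \tfrac7{10}.$$

After the subtraction (4.11), and with $L_\delta=\log(4m^2\delta^2/\mu_N^2)$, the rate is proportional to

$$L_\delta+\frac{t_J}2+v^2\Big[-\Big(\frac{21}{10}+c_J\Big)L_\delta+\frac{26}{25}-\frac{1-t_J}5-\Big(\frac52+c_J\Big)\frac{t_J}2\Big]. \tag{5.2}$$

Multiplying by the common factor $2/9$ gives these coefficients.

| | $J=0$ | $J=1$ | $J=2$ |
|---|---|---|---|
| constant at order $v^0$ | $1/9$ | $1/18$ | $7/90$ |
| $L_\delta$ at order $v^2$ | $-31/45$ | $-7/15$ | $-5/9$ |
| constant at order $v^2$ | $-71/450$ | $7/100$ | $-7/900$ |

All nine agree with the $\delta(1-z)$ and plus-distribution terms in eq. (31) of ref. [10]. This tests the finite parts of $\mathcal I_{11}$, $\mathcal I_{13}$ and $\mathcal I_{31}$.

### 5.3 Two P-wave states

Reference [12] gives the uncancelled pole in $b\bar b({}^3P^{[8]})\to c\bar c({}^3P_J^{[1]})gg$, summed over the angular momentum of the initial pair. By crossing, it must follow from the last term of eq. (4.19).

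Both Born amplitudes contain the colour-symmetric coupling of a ${}^3P$ pair to an off-shell gluon, with $k_1^2=zK^2$, and a real gluon $k_2$ along $\hat z$. Take unit quark mass, spin vector $S$ and $\varepsilon_2\cdot K=0$. To first order in $q$, the trace of the two diagrams is proportional to

$$4\,q\cdot\varepsilon_2\,S\cdot\varepsilon_1+\frac{4\,q\cdot k_2}{K\cdot k_2}\big(\varepsilon_1\cdot k_2\,S\cdot\varepsilon_2-\varepsilon_1\cdot\varepsilon_2\,S\cdot k_2\big)-\det\big[(q,S,K)\cdot(\varepsilon_1,k_2,\varepsilon_2)\big].$$

With Cartesian indices $i,j,k,l$ for $q,S,\varepsilon_1,\varepsilon_2$, this equals $4V^{ij;kl}$, where

$$V^{ij;kl}(z)=(1-z)\big(\hat z^i\hat z^j\delta_T^{kl}+\delta_T^{ik}\delta_T^{jl}\big)+\delta_T^{il}\big[(1+z)\delta_T^{jk}+2\sqrt z\,\hat z^j\hat z^k\big]. \tag{5.3}$$

In this subsection $r=m_c/m_b$, so that $\chi=-\log r$. With $P_J$ the projector on total angular momentum $J$, the interference is

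$$I_J=\kappa^{ii'}\,V^{ij;j'l}(r^2)\,P_J^{i'j';i''j''}\,V^{i''j'';jl}(1/r^2).$$

The contractions give

$$\begin{aligned}\tfrac12r^2I_0&=\tfrac13(3-r^2)(3r^2-1)\,\kappa_T,\\\tfrac12r^2I_1&=(1+3r^2)\,\kappa_T-r(1-r^2)\,\kappa_L,\\\tfrac12r^2I_2&=\tfrac13(3+11r^2+6r^4)\,\kappa_T+r(1-r^2)\,\kappa_L,\end{aligned} \tag{5.4}$$

and eq. (4.17) becomes

$$\kappa_T=\frac{2r(1-r^4+4r^2\log r)}{(1-r^2)^3},\qquad\kappa_L=-\frac{8r^2\big[1-r^2+(1+r^2)\log r\big]}{(1-r^2)^3}.$$

The three functions in eq. (3) of ref. [12] are exactly

$$\hat\Gamma_3^{\rm div}(J)=-\frac{5\pi\alpha_s^4}{54\,m_b^9\,r^2(1-r^2)\,\epsilon_{\rm IR}}\;\frac{I_J}{2J+1}. \tag{5.5}$$

The magnitude of the common factor can also be checked. For $J=0$, eq. (4.19) predicts that the squared interference divided by the product of the two diagonal terms is $3\kappa_T^2(3-r^2)^2/(7+2r^2+3r^4)$. The results of ref. [12] give the same ratio. We have not tracked the overall sign through the crossing.

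## 6 Summary

We have extended FKS subtraction from one S- or P-wave quarkonium at leading order in $v$ to any number of quarkonia, any orbital angular momentum and any order in $v$. For QCD and QED Born amplitudes and $\Theta$-even projectors, all remaining poles are given by one process-independent operator. Its one-quarkonium part renormalises the usual LDMEs. Its two-quarkonium part requires joint LDMEs, at the orders listed in sect. 4.5.2, and is suppressed at large relative rapidity.

The joint LDMEs are additional non-perturbative inputs. We have fixed their NLO counterterms but not their values, and we make no statement about their universality beyond NLO. A numerical implementation of eq. (4.12) remains to be done. It requires Taylor coefficients of open-quark amplitudes, which the automatic differentiation of ref. [5] already supplies for S- and P-waves at tree level.

## A Eikonal tensor integrals

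Let $n$ be the unit timelike vector of the partonic centre-of-mass frame. We omit terms of $O(\epsilon)$ and define

$$\Lambda=-\frac{c_\epsilon}\epsilon+\log\frac{\xi_{\rm cut}^2s}{Q^2},\qquad g(c)=\frac{f(c)}c .$$

The functions $f$ and $g$ satisfy $(c^2-1)g'+cg=1$ and $(c^2-1)f''+3cf'=2$.

### A.1 Massive self-eikonal case

Equations (A.9)–(A.10) of ref. [2] can be written as

$$\bar{\mathcal E}(P,P)=\Lambda-2f\big(n\cdot P/\sqrt{P^2}\big). \tag{A.1}$$

For any two future timelike vectors, a Feynman parameter gives

$$\bar{\mathcal E}(p,p')=p\cdot p'\int_0^1d\tau\,H\big(\tau p+(1-\tau)p'\big),\qquad H(P)=\frac{\bar{\mathcal E}(P,P)}{P^2}. \tag{A.2}$$

The integrand is analytic on the whole interval, so it can be differentiated any number of times. For a single pair, put $p=u+q'$ and $p'=u+q$. The $\tau$ integrals are beta functions, and

$$\mathcal I_{rr'}(a,a)=\bigg[\frac{(q'\cdot\partial)^r(q\cdot\partial)^{r'}}{(r+r'+1)!}+q'\cdot q\,\frac{(q'\cdot\partial)^{r-1}(q\cdot\partial)^{r'-1}}{(r+r'-1)!}\bigg]H(u_a). \tag{A.3}$$

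The second term is absent when $rr'=0$.

### A.2 Two-massive case

For unit vectors $u\ne w$, let $\omega=u\cdot w=\cosh\chi$, $c_u=n\cdot u$ and $c_w=n\cdot w$. The unit vectors between them are

$$U(t)=\alpha u+\beta w,\qquad\alpha=\frac{\sinh(\chi-t)}{\sinh\chi},\qquad\beta=\frac{\sinh t}{\sinh\chi},\qquad0\le t\le\chi .$$

With $c(t)=\alpha c_u+\beta c_w$, eq. (A.2) becomes

$$\bar{\mathcal E}(u,w)=\Lambda f(\omega)-2\,G\coth\chi,\qquad G(\chi,c_u,c_w)=\int_0^\chi dt\,f(c(t)). \tag{A.4}$$

The scalar integral is known in terms of dilogarithms (eqs. (A.11)–(A.12) of ref. [2]). The derivatives of $G$ are elementary. Write $G_u=\partial G/\partial c_u$, and similarly $G_w$ and $G_{uw}$. Define

$$\nu^2=\frac{1+2\omega c_uc_w-\omega^2-c_u^2-c_w^2}{\sinh^2\chi}.$$

Then

$$\begin{aligned}G_u&=\frac{(\omega c_w-c_u)\,g(\omega)-(c_w^2-1)\,g(c_w)+(c_uc_w-\omega)\,g(c_u)}{\nu^2\sinh\chi},\\\partial_\chi G&=f(c_w)-\frac{\omega c_w-c_u}{\sinh\chi}\,G_w ,\end{aligned} \tag{A.5}$$

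and $G_w$ follows by exchanging $u$ and $w$.

To prove the first relation, note that $\ddot\alpha=\alpha$ and $\ddot c=c$. The following quantities are therefore constant:

$$W_1=\alpha\dot c-\dot\alpha c=\frac{c_w}{\sinh\chi},\qquad W_2=\alpha c-\dot\alpha\dot c=\frac{\omega c_w-c_u}{\sinh\chi},\qquad c^2-\dot c^2=1+\nu^2 .$$

They obey $W_2c-W_1\dot c=(1+\nu^2)\alpha$. Together with the differential equation for $g$, this gives

$$\frac d{dt}\big[W_2t-g(c)(\dot\alpha+W_1c)\big]=\nu^2\alpha f'(c).$$

Integration yields $G_u$. The second relation follows by moving $w$ along $U(t)$, which changes $G$ at the rate $f(c_w)$.

Repeated use of eq. (A.5) expresses every $\mathcal I_{rr'}$ through $G$ and logarithms. The singularities at $\nu=0$ and $\chi=0$ are removable, as eq. (A.2) shows.

We give $\mathcal I_{11}$ explicitly, since it is the new integral needed for two P-waves. Split $q'$ at $u$ and $q$ at $w$ into components $q_L',q_L$ along $\dot U$ and parts $q_T',q_T$ orthogonal to $u$ and $w$. With $F=f(c_u)+f(c_w)$,

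$$\begin{aligned}\mathcal I_{11}={}&-\mathbf q_T'\cdot\mathbf q_T\Big[\Lambda\kappa_T+\frac{2G}{\sinh^3\chi}-\frac{\omega\,(F+1-f(\omega))}{\sinh^2\chi}\Big]\\&-q_L'q_L\Big[\Lambda\kappa_L-\frac{4\omega G}{\sinh^3\chi}+\frac{2F}{\sinh^2\chi}\Big]\\&-2\coth\chi\;G_{uw}\Big[(n\cdot q_T')(n\cdot q_T)-\tfrac12\nu^2\,\mathbf q_T'\cdot\mathbf q_T\Big]\\&-\frac2{\sinh^2\chi}\Big[(n\cdot q_T')\,q_L\,(\omega G_w-G_u)+q_L'\,(n\cdot q_T)\,(G_w-\omega G_u)\Big].\end{aligned} \tag{A.6}$$

Longitudinal variations move the endpoints in eq. (A.4), which gives the second line. A single transverse variation changes only $c_u$ or $c_w$, and moving the other endpoint then gives the fourth line.

For two transverse variations, set $e(c)=\Lambda-2f(c)$. Equation (A.2) gives

$$\frac{q_T'\cdot q_T}{\sinh\chi}\int dt\,e+\coth\chi\int dt\,\alpha\beta\,\big[(n\cdot q_T')(n\cdot q_T)\,e''-q_T'\cdot q_T\,(ce'+2e)\big].$$

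The differential equation for $f$ implies $cf'=1-\frac12\,d^2f/dt^2-\frac12\nu^2f''$. Two integrations by parts then give the first and third lines.

For a $2\to2$ process with two quarkonia, $n$ lies in the plane of $u$ and $w$. The last two lines of eq. (A.6) then vanish.

### A.3 One-massive-one-massless case

Let $p^2=0$, $\rho=u\cdot p/n\cdot p$ and $c_u=\cosh\eta$. By eqs. (A.7)–(A.8) of ref. [2], the part of $\bar{\mathcal E}(u,p)$ that depends on $u$ is

$$\Lambda\log\rho-\eta^2+\tfrac12(\eta+\log\rho)^2-{\rm Li}_2(1-e^\eta/\rho)+{\rm Li}_2(1-\rho e^\eta).$$

Differentiation gives

$$\mathcal I_{10}=\frac{q'\cdot p}{u\cdot p}\big[\Lambda-2f(c_u)\big]+2\Big[\rho\,n\cdot q'+(1-\rho c_u)\frac{q'\cdot p}{u\cdot p}\Big]\frac{\log\rho+(c_u-\rho)\,g(c_u)}{1-2\rho c_u+\rho^2}. \tag{A.7}$$

Since $\bar{\mathcal E}$ has degree zero in $u$, this determines its full gradient. Higher ranks follow by further differentiation. They contain neither dilogarithms nor double poles.

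## B Infrared poles of one-loop matrix elements

Renormalise heavy-quark masses and fields on shell, and decouple the heavy flavours from $\alpha_s$. The one-loop amplitude for open quarks is [13, 14]

$$|A^{(1)}\rangle=\frac{\alpha_s}{4\pi}c_\epsilon\Big[\mathcal V+\frac{2\pi i}\epsilon\sum_{k<l}\varphi_{kl}\,T_k\cdot T_l\Big]|A\rangle+\text{finite}, \tag{B.1}$$

$$\mathcal V=-\sum_{m_k=0}\Big(\frac{C_k}{\epsilon^2}+\frac{\gamma_k}\epsilon\Big)-\frac1\epsilon\sum_{k,l}\lambda_{kl}\,T_k\cdot T_l . \tag{B.2}$$

The coefficients are symmetric in $k$ and $l$, and $\lambda_{kk}=0$ for a massless parton. The others are listed below.

| Masses | $\lambda_{kl}$ | $\varphi_{kl}$ |
|---|---|---|
| $m_k=m_l=0$, $k\ne l$ | $\log(2p_k\cdot p_l/Q^2)$ | $1$ if both are incoming or both outgoing, otherwise $0$ |
| $m_k=0$, $m_l\ne0$ | $\log\big(2p_k\cdot p_l/(m_lQ)\big)$ | $1$ if $k$ is outgoing, otherwise $0$ |
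| $m_k,m_l\ne0$ | $f(u_k\cdot u_l)$ | $\coth\chi_{kl}$ |

The short-distance coefficient requires the hard part of this amplitude. In the one-loop threshold expansion [15], the soft and ultrasoft regions are scaleless. The hard region is a Taylor series in $\mathbf q_a$. The potential region, which belongs to the LDME, is $(-\mathbf q_a^2-i0)^{-1/2-\epsilon}$ times a series of rational functions of $\mathbf q_a$.

Since $|\mathbf q_a|$ is not a rational function of $\mathbf q_a$, the poles of the two regions can be separated uniquely. Under the assumptions of section 2, every pole in eq. (B.1) is analytic at $q_a=0$, except for the phase within a pair:

$$\coth\chi_{Q\bar Q}=\frac{E_QE_{\bar Q}+\mathbf q_a^2}{M_a|\mathbf q_a|}.$$

This is $1/|\mathbf q_a|$ times an analytic function, so it lies entirely in the potential region. The hard amplitude therefore has the poles of eq. (B.1) without these phases, and $|A_{\rm FIN}\rangle$ is its remainder. Thresholds in other channels, such as those of closed heavy-quark loops, affect only this remainder. Its derivatives there are understood as distributions.

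The phase between a massless parton $k$ and the constituents is proportional to $T_k\cdot\sum_aT_a$, which commutes with $\Pi$. So do the phases between elementary particles. The poles of the virtual correction are thus

$$2\,{\rm Re}\langle A|\Pi|A^{(1)}_{\rm hard}\rangle\Big|_{\rm poles}=\frac{\alpha_s}{2\pi}c_\epsilon\Big\langle\tfrac12\{\mathcal V,\Pi\}+\frac{i\pi}\epsilon[\Pi,\Phi]\Big\rangle . \tag{B.3}$$

Finally, the poles of the scalar integrals in ref. [2] are $\hat{\mathcal E}(p_k,p_l)=-\lambda_{kl}/\epsilon+b_k+b_l$, except that the massless self-integral vanishes. Here $b_k=0$ for a massive parton, and for a massless one

$$b_k=\frac1{2\epsilon^2}+\frac1\epsilon\log\frac{2p_k^0}{\xi_{\rm cut}\sqrt s}.$$

Colour conservation turns the sum of the $b$ terms into $-2\sum_kb_kC_k$. Comparison with eqs. (4.6) and (B.2) gives

$$(\mathcal V+\mathcal C)|A\rangle=\sum_{k,l}\hat{\mathcal E}(p_k,p_l)\,T_k\cdot T_l\,|A\rangle . \tag{B.4}$$

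Equations (B.3) and (B.4) yield the sum of virtual and collinear poles used in sect. 4.4.
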